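\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Speed Limit and Optimal Protocols for Preparing Fermionic Superfluids in an Optical Dipole Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many atoms evaporative cooling can deliver to a unitary Fermi superfluid in a given time. Within the deep-trap rate model, the optimization recently addressed by reinforcement learning is convex, and we find the globally optimal power ramp of the dilute gas in closed form. At fixed duration its yield falls only as the inverse cube of the logarithm of the phase-space gain. Conventional ramps lose a power of the gain or cannot reach it. We then prove from the quantum Boltzmann equation, without assuming equilibrium, a speed limit for arbitrary potentials, scattering lengths and removal schemes. Compression at constant temperature and constant escape barrier attains this limit asymptotically. In an analytic example it keeps 2.5 times as many atoms as the best possible power ramp. All results are theoretical.
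\end{abstract}
\maketitle

\paragraph*{Introduction.---}
The data rate of a quantum gas experiment depends on how quickly a large sample can be made degenerate. Evaporation is often the slowest step, and it discards most of the atoms. Its control is increasingly delegated to machine learning~\cite{Wigley,Vendeiro,Milson}. For unitary $^6$Li in an optical dipole trap (ODT), Min \emph{et al.}~\cite{Min} trained a reinforcement learning (RL) agent on a 20-parameter family of decreasing power ramps. For a 0.5~s ramp it raised the final density by 130\% over an exponential.

Analytic designs usually hold the ratio $\eta$ of trap depth to temperature constant~\cite{OHara}. This is true of the unitary-gas ramp of Luo \emph{et al.}~\cite{Luo} and of the design curves for the recent tilted-trap experiment of Jiao \emph{et al.}~\cite{Jiao}. Other trajectories have been optimized numerically or by maximizing the instantaneous efficiency~\cite{Sackett,Holland,Yamashita,Olson}. Compressible traps are known to improve evaporation~\cite{Kinoshita,Roy}, and isothermal compression has been used to cool fermions~\cite{Karpov}. These studies leave open how far a given protocol is from the best one.

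Here we find the optimum over all power ramps, which bounds what any learning agent can achieve with that control. We then derive a limit that also covers protocols far from equilibrium, and give a protocol that attains it asymptotically. The proofs are in the Supplementary Information.

\paragraph*{Evaporation Model for a Strongly Interacting Fermi Gas.---}
We set $k_B=1$. A balanced mixture of $N$ atoms occupies a harmonic trap of depth $U$ and mean frequency $\omega=\sqrt{\kappa U}$. The coefficient $\kappa$ scales as the inverse square of the beam waist, and the laser power scales as $U/\kappa$. A \emph{power ramp} is any $U(t)$ at fixed $\kappa=\kappa_0$.

At unitarity the equation of state depends only on the entropy per atom $s=S/N$~\cite{Ho,Ku}. We write
\begin{equation}
\theta(s)=\frac{T}{\hbar\omega(3N)^{1/3}},\qquad c(s)=s+\frac{\mu}{T}-1 .
\end{equation}
We take both functions continuous and positive, with $\theta$ increasing. Above some fixed entropy $s_1$ we use their classical forms, $6\theta^3=e^{s-4}$ and $c=3$. They are otherwise arbitrary, so the target may be superfluid.

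Define $\eta=U/T$, the barrier $x=(U-\mu)/T$, and the efficiency $q=\eta-c=x+1-s$. We measure cooling by $\sigma=s_0-s$ and loss by $y=\ln(N_0/N)$. In the classical regime $e^\sigma$ is the gain in phase-space density. To leading order for a deep trap (Sec.~S1),
\begin{equation}
\frac{d\sigma}{dy}=q,\qquad
\frac{dt}{dy}=\frac{\pi\hbar}{8T}\,e^{x}(1+R),\qquad
T=\hbar^2\kappa\,\theta^2\eta\,(3N)^{2/3}.
\label{model}
\end{equation}
The term $R=8(3N)^{1/3}/(3\pi\nu\theta^2\eta^2)$ accounts for the finite rate $\nu\omega$ at which untrapped atoms leave. Steps in the controls are treated as isentropic.

The task is to reach $\sigma=\Sigma\equiv s_0-s_f$ within a time $t_f$ with the largest yield $Y=N_f/N_0$. At fixed final entropy and trap, the mean column density of a unitary gas is proportional to $Y^{2/3}$. This is the type of reward used in Ref.~\cite{Min}.

We call the gas \emph{dilute} when it is classical and $R$ is negligible. A power ramp then obeys
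\begin{equation}
\frac{d\sigma}{dy}=\eta-3,\qquad
\frac{dt}{dy}=t_1\,e^{(2y-\sigma)/3}\,\frac{e^\eta}{\eta},\qquad
t_1=\frac{3\pi\theta_0}{4\hbar\kappa_0(3N_0)^{2/3}}
=\frac{\pi\hbar\,\eta_\ell\,e^{s_0-4}}{8T_0},
\label{dilute}
\end{equation}
where $T_0$ and $\eta_\ell$ are the values at loading.

\paragraph*{Globally Optimal Ramps.---}
The problem simplifies when entropy replaces time as the independent variable.

\textbf{Result 1.} \emph{In Eq.~\eqref{model}, allow all protocols with $q\ge2$, bounded power, and $\kappa$ in a closed interval of positive values, possibly a single value. Upper limits on $U$, $T$ and $\omega$ may be added. Minimizing the time needed to reach $s_f$ with at least a prescribed yield is a strictly convex problem in $1/q(\sigma)$ and $\ln\kappa(\sigma)$. If it is feasible, it has exactly one solution and no other local optimum.}

For power ramps in the dilute regime we can solve the problem explicitly, with no restriction on $q$. Let $D(\eta)=\eta^2-7\eta+5$, with roots $\eta_\pm=(7\pm\sqrt{29})/2$, and put
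\begin{equation}
F(\eta)=\eta^{2/5}(\eta-\eta_+)^{\frac{3+\sqrt{29}}{10}}(\eta-\eta_-)^{\frac{3-\sqrt{29}}{10}},\quad
G(\eta)=\frac{e^\eta D(\eta)}{\eta^2},\quad
t_\infty(\eta)=3t_1e^{\eta}\,\frac{\eta-1}{\eta^2}.
\end{equation}
Starting from $\eta_0>\eta_+\approx6.19$, define a ramp parametrically for $\eta\ge\eta_0$ by
\begin{equation}
\begin{aligned}
t&=t_\infty(\eta_0)\left[1-\frac{(\eta-1)D(\eta_0)}{(\eta_0-1)D(\eta)}\right],&
y&=3\ln\frac{F(\eta)}{F(\eta_0)},\\
\frac{U}{U(0)}&=\left[\frac{\eta\,G(\eta_0)}{\eta_0\,G(\eta)}\right]^2e^{-2y},&
\sigma&=2y+3\ln\frac{G(\eta)}{G(\eta_0)} .
\end{aligned}
\label{ramp}
\end{equation}
The power decreases monotonically while $\eta$ rises.

\textbf{Result 2.} \emph{Let $t_f>t_*\equiv t_\infty(\eta_+)\approx199\,t_1$ and $\Sigma>0$. In the dilute regime one of the ramps \eqref{ramp} reaches $\Sigma$ at time $t_f$. It keeps more atoms than every other power ramp, monotone or not, that reaches $\Sigma$ by that time. As $\Sigma\to\infty$ at fixed $t_f/t_1$,}
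\begin{equation}
Y\sim27F(\bar\eta)^3\,\Sigma^{-3},\qquad t_\infty(\bar\eta)=t_f .
\label{cube}
\end{equation}
\emph{In the same limit, the yield of constant-$\eta$ power ramps decreases exponentially in $\Sigma$. No pure exponential ramp exceeds $\sigma=3\ln3+3t_f/(2t_1)$, whatever its initial depth and time constant.}

Equation~\eqref{cube} also holds in the full model for a hot gas cooled to a fixed superfluid target (Sec.~S5).

\paragraph*{Speed Limit for Arbitrary Protocols.---}
Pulsed traps, sudden spilling and field sweeps lie outside Eq.~\eqref{model}. To include them we use the Uehling--Uhlenbeck equation~\cite{UU} for the occupation $f(\mathbf r,\mathbf p,t)$ of either spin state,
\begin{equation}
\partial_tf+\{f,H\}=Q(f)-\Gamma f,\qquad H=\frac{p^2}{2m}+V(\mathbf r,t),
\label{uu}
\end{equation}
in a region that no atoms enter. The potential $V\ge0$ and the removal rate $\Gamma(\mathbf r,\mathbf p,t)\ge0$ are arbitrary. The $s$-wave cross section in $Q$ may vary in space and time, subject only to the unitarity bound $4\pi/k^2$.

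Write $\langle\cdot\rangle=2\int d^3r\,d^3p/h^3$, and let $S$ be the Fermi--Dirac entropy of $f$. Let $M$ be the number of one-particle states in the support of the initial distribution. The energy supplied to the gas is
\[
\mathcal E=E_0+\int_0^{t_f}\langle f\max(\partial_tV,0)\rangle\,dt .
\]
If the potential is only lowered, $\mathcal E$ equals the initial energy $E_0$.

\textbf{Result 3.} \emph{If a solution of Eq.~\eqref{uu} loses $\Delta N>0$ atoms and entropy $\Delta S$ in a time $t_f$, then}
\begin{equation}
t_f\ \ge\ \frac{\pi\hbar\,\Delta N^2}{8e\,N_0\,\mathcal E}
\left(e^{\Delta S/\Delta N}-\frac{e^2M}{\Delta N}\right).
\label{limit}
\end{equation}

The entropy removed per lost atom can therefore grow only logarithmically with the time available. Physically, unitarity limits the number of states into which each atom can scatter its partners per unit time. The bound is related in spirit to Pendry's limit on entropy flow in one channel~\cite{Pendry} and to a bulk cooling limit suggested by Sols~\cite{Sols}.

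For the thermal initial state of Eq.~\eqref{dilute} and $\Sigma>2$, Eq.~\eqref{limit} implies
\begin{equation}
Y\le\frac{\ln A}{\ln A+\Sigma-2},\qquad
A=\frac{\eta_\ell^3}{6e^2}+\frac{\eta_\ell}{e^3}\,\frac{\mathcal E}{N_0T_0}\,\frac{t_f}{t_1}.
\label{ceiling}
\end{equation}

\paragraph*{Performance of Constant-Barrier Cooling.---}
The exponential in Eq.~\eqref{limit} suggests that every lost atom should carry the same entropy. We therefore adjust power and waist together so that $T=T_0$ and $U-\mu$ stay constant. The gas becomes degenerate because its Fermi energy rises. Equation~\eqref{model} then conserves $S-(x+1)N$, and for any equation of state
\begin{equation}
Y=\frac{q_0}{q_0+\Sigma},\qquad
t_f=\frac{t_1}{\eta_\ell}\,e^{q_0+3}\int_0^{\ln(1/Y)}(1+R)\,dy,\qquad q_0=x+1-s_0 .
\label{barrier}
\end{equation}

\textbf{Result 4.} \emph{Fix $s_f$, $\eta_\ell$ and $\nu$. Let $s_0\to\infty$ with $N_0=O(s_0^3)$ and with $\xi=\Sigma/\ln(t_f/t_1)>0$ fixed. The constant-barrier protocol gives}
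\begin{equation}
Y\to\frac1{1+\xi}
\end{equation}
\emph{with $\mathcal E/(N_0T_0)=O(s_0)$. No protocol that obeys Eq.~\eqref{uu} until it reaches $s_1$, with $\mathcal E/(N_0T_0)$ polynomial in $s_0$, has a larger limiting yield. The best power ramp gives $(1+\xi/3)^{-3}$, and the best constant-$\eta$ protocol with $T\le T_0$ gives $e^{-\xi}$.}

Table~\ref{tab} shows that much of this advantage is present at a phase-space gain of $10^4$. At equal duration and final entropy, the constant barrier keeps 150\% more atoms than the best power ramp. It keeps 40\% more than any constant-$\eta$ protocol with $T\le T_0$, a class that includes the tilted-trap design curves of Ref.~\cite{Jiao}.

\begin{table}[h]
\caption{Yields evaluated from the closed formulas. The example is a dilute gas with $\eta_\ell=7$, $\Sigma=9.23$ and $t_f=222\,t_1$. Its ceiling uses $\mathcal E\le9N_0T_0$, which the constant-barrier protocol satisfies.}
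\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Protocol & Controls & Example & Limit at fixed $\xi$\\ \hline
Best constant $\eta$ & power & 0.122 & $e^{-\xi}$\\
Optimal ramp, Eq.~\eqref{ramp} & power & 0.125 & $(1+\xi/3)^{-3}$\\
Best constant $\eta$ with $T\le T_0$ & power and waist & 0.224 & $e^{-\xi}$\\
Constant barrier, Eq.~\eqref{barrier} & power and waist & 0.313 & $(1+\xi)^{-1}$\\
Ceiling, Eq.~\eqref{ceiling} & arbitrary & 0.48 & $(1+\xi)^{-1}$
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Discussion.---}
These results show where further optimization can help. With power as the only control, a well-tuned constant-$\eta$ ramp is within 3\% of the optimum in our example. The unbounded advantage in Result~2 appears only at much larger $\Sigma$. The large gain in the example requires control of the waist, which must shrink about 21-fold while the depth rises by a factor 2.3. When the range of waists is smaller, the best protocol is the solution of the convex problem in Result~1.

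For the geometry of Ref.~\cite{Min}, with a $150~\mu$m waist and a $10^\circ$ crossing, $\hbar\kappa_0\approx0.37~\mathrm s^{-1}$. Assuming $N_0=10^6$ and $\theta_0=6$ gives $t_*\approx0.4$~s, comparable to the duration at which RL helped most. At long durations Eq.~\eqref{ramp} tends to an exponential. This is consistent with the reported fall of the RL advantage to 19\% at 2~s.

We report no measurement or simulation. Results~1 and~2, and the yields attained in Result~4, are exact consequences of the rate model. That model omits inelastic loss, heating, anharmonicity and corrections in $1/\eta$. The last can change absolute times by a factor of two to three at $\eta\approx6$--$7$, although the efficiency depends on time only logarithmically. Result~3 needs no equilibrium, harmonic or deep-trap assumption, but it does assume binary-collision kinetics. It constrains the preparation of a superfluid through the normal-gas stage that comes first.

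\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\textbf{\large Supplementary Information}\end{center}

\section{Rate Equations}

An atom with momentum $p$ far above the thermal and Fermi momenta has cross section $16\pi\hbar^2/p^2$. It collides at the rate $16\pi\hbar^2n'/(mp)$, where $n'$ is the density of the other spin state. This leading term remains valid in a strongly correlated gas~\cite{Nishida}.

By detailed balance, a state of energy $\epsilon>U$ is filled at this rate times $e^{-(\epsilon-\mu)/T}$. We use $p\,dp/m=d\epsilon$, integrate over space and sum over spin. The collisional supply of untrapped atoms is then
\begin{equation}
J_c=N\,\frac{64\pi^2\hbar^2}{h^3}\int_U^\infty e^{-(\epsilon-\mu)/T}d\epsilon=\frac{8T}{\pi\hbar}\,Ne^{-x}.
\end{equation}
For a classical gas this is the large-$\eta$ form of the rate used in Refs.~\cite{Luo,Jiao}.

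In equilibrium the states above $U$ would hold $U^2Te^{-x}/(\hbar\omega)^3$ atoms. They would produce the outflow $J_e=3\nu\omega\theta^3\eta^2Ne^{-x}$. If their population is a fraction $\chi$ of the equilibrium one, the steady flux is $J=(1-\chi)J_c=\chi J_e$, as in Lindemann's theory of unimolecular reactions. Hence $-\dot N=J=J_c/(1+R)$ with $R=J_c/J_e$.

Each lost atom carries energy $U+T$, so $T\,dS=(U+T-\mu)\,dN$. This gives $ds=q\,dN/N$. Finally, combining $T=\theta\hbar\omega(3N)^{1/3}$ with $\omega^2=\kappa\eta T$ gives the expression for $T$ in Eq.~\eqref{model}.

\section{Convexity of the Optimization}

We prove Result~1 using logarithmic variables, as in geometric programming~\cite{Boyd}. Put $a(\sigma)=1/q\in(0,1/2]$, so that $y(\sigma)=\int_0^\sigma a$ is linear in $a$. Equation~\eqref{model} gives
\begin{equation}
t_f=\sum_{j=1,3}\int_0^\Sigma C_j(\sigma)\,e^{p_jy-\ln\kappa+\phi_j(a)}\,d\sigma,\qquad
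\phi_j=\frac1a+(j+1)\ln a-j\ln(1+ca).
\end{equation}
Here $p_1=2/3$ and $p_3=1/3$. The functions $C_j$ are positive, continuous and independent of the controls. For $q\ge2$,
\[
a^2\,\partial_a^2\phi_j=2q-(j+1)+\frac{jc^2}{(q+c)^2}>0 .
\]
Each exponent is therefore convex in $(a,\ln\kappa)$, and so is $t_f$. Equality in the convexity inequality for two protocols forces their functions $a$ to agree almost everywhere. Their functions $y$ then agree, and strict convexity of the exponential forces their functions $\kappa$ to agree. Thus $t_f$ is strictly convex.

The function $\ln\eta=\ln(1+ca)-\ln a$ has second derivative $a^{-2}-c^2/(1+ca)^2>0$. The logarithms of the power, $U$, $T$ and $\omega$ are each a positive multiple of $\ln\eta$ plus an affine function of $y$ and $\ln\kappa$. Upper limits on them are therefore convex constraints. The yield constraint is linear.

Since $y\le\Sigma/2$, the power limit bounds $\eta$ and keeps $a$ away from zero. The feasible set is closed, bounded and convex in $L^2$, and $t_f$ is continuous on it by dominated convergence. A continuous convex functional attains its minimum on such a set. Strict convexity excludes any other local minimum. \hfill$\square$

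\section{Verification of the Optimal Ramp}

We prove Result~2 in units with $t_1=1$. Let $X=e^{(2y-\sigma)/3}$ and $K=\eta^2-2\eta+2$. For $\eta>3$, Eq.~\eqref{dilute} gives
\begin{equation}
\frac{dt}{d\sigma}=Xb(\eta),\qquad b=\frac{e^\eta}{\eta(\eta-3)},\qquad
\frac{d\ln X}{d\sigma}=\frac{5-\eta}{3(\eta-3)} .
\end{equation}
Define
\begin{equation}
v(\eta)=\tfrac32(\eta-3)^2b'=\frac{3e^\eta(\eta^2-5\eta+3)}{2\eta^2},\qquad
v'=\frac{3e^\eta(\eta-3)K}{2\eta^3}>0 .
\end{equation}
Let $\hat\eta(\sigma)$ be the increasing solution of
\begin{equation}
\frac{d\sigma}{d\eta}=\frac{3(\eta-3)K}{\eta D},\qquad\hat\eta(0)=\eta_0>\eta_+ .
\label{ode}
\end{equation}
It exists for all $\sigma\ge0$, because the right side is positive and tends to 3. Set $B(\sigma)=v(\hat\eta(\sigma))>0$. Then $B'=G(\hat\eta)/2$.

\emph{Optimality.} Along any ramp with $\eta>3$,
\begin{equation}
\frac{d}{d\sigma}(t+BX)=XZ(\eta),\qquad Z(\eta)=b(\eta)+B'+B\,\frac{5-\eta}{3(\eta-3)} .
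\end{equation}
Since $\partial_\eta Z=2[v(\eta)-B]/[3(\eta-3)^2]$ and $v$ increases, $Z$ has its unique minimum at $\eta=\hat\eta$. At that point
\[
2\eta^2(\eta-3)e^{-\eta}Z=2\eta+(\eta-3)D-(\eta-5)(\eta^2-5\eta+3)=0 .
\]
So $t+BX$ never decreases, and it is constant only when $\eta=\hat\eta$.

A general ramp may visit $\eta\le3$, where $\sigma$ does not increase. In that case replace $\sigma$ by its running maximum in both $B$ and $X$. While the maximum grows, the calculation above applies. While it is stationary, $t+BX$ increases because $t$ and $y$ do. Thus any ramp that first reaches $\Sigma$ at a time $t\le t_f$ satisfies
\begin{equation}
B(\Sigma)\,e^{(2y-\Sigma)/3}\ge B(0)-t_f .
\label{cert}
\end{equation}
Equality holds only for the ramp $\hat\eta$ with duration $t_f$. A nonzero $R$ only adds time, so the inequality holds in that case too.

\emph{Explicit form.} Equation~\eqref{ode} gives $dy/d\eta=3K/(\eta D)$. The residues of $K/(\eta D)$ at $0$ and $\eta_\pm$ are $2/5$ and $(3\pm\sqrt{29})/10$. This gives $y$ in Eq.~\eqref{ramp}. Next,
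\[
\frac{G'}{G}=\frac{(\eta-5)K}{\eta D}=-\frac{d\ln X}{d\eta},
\]
so $X=G(\eta_0)/G(\eta)$, which gives $\sigma$. The time follows from $t=B(0)-BX$ and $v/G=\frac32+3(\eta-1)/D$. The depth follows from
\begin{equation}
U\propto\eta^2e^{-2(\sigma+y)/3}.
\label{depth}
\end{equation}
It decreases, because $d\ln U/d\eta=(2/\eta)[1-(\eta-2)K/D]$ and $K>D>0$.

At fixed $\Sigma$ the duration is continuous in $\eta_0$. It is less than $t_\infty(\eta_0)$, which tends to $t_*$ as $\eta_0\to\eta_+$. It is at least $e^{-1/3}b(\eta_0)\min(\Sigma,1)$, which diverges with $\eta_0$. Every $t_f>t_*$ is therefore attained.

As $\eta_0\to\infty$ at fixed $\Sigma$, we have $\eta-\eta_0\to\sigma/3$. Both $t$ and $\ln[U/U(0)]$ become proportional to $\eta-\eta_0$, so the ramp becomes exponential.

\emph{Large gain.} Fix $t_f$ and let $\Sigma\to\infty$. The two duration bounds confine $\eta_0$ to a compact subset of $(\eta_+,\infty)$. By Eq.~\eqref{ode}, the final value satisfies $\eta_f\sim\Sigma/3$. Equation~\eqref{ramp} then gives $t_\infty(\eta_0)\to t_f$, so $\eta_0\to\bar\eta$ because $t_\infty$ is increasing. Since $F(\eta)\sim\eta$, Eq.~\eqref{cube} follows.

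A constant-$\eta$ ramp with $\Sigma\ge1$ needs $t_f\ge e^{-1/3}b(\eta)$. Hence $\eta$ is bounded, and $Y=e^{-\Sigma/(\eta-3)}$ decreases exponentially.

\emph{Exponential ramps.} Let $U\propto e^{-2\gamma t}$ with $\gamma\ge0$. Equations~\eqref{dilute} and~\eqref{depth} give
\begin{equation}
\ln\frac{\eta}{\eta_0}=-\gamma t+\frac{\sigma+y}{3},\qquad
\frac{\dot\eta}{\eta}=-\gamma+\frac{\eta-2}{3}\,\dot y,\qquad
0\le\dot y\le e^{\sigma/3}\eta e^{-\eta}.
\label{expo}
\end{equation}

Suppose $\gamma\ge1/4$. While $\sigma\le2$ we have $e^{\sigma/3}<2$. Together with $\eta(\eta-2)e^{-\eta}<0.16$, this gives $\dot\eta\le-\eta/8$. Then
\[
\sigma\le16\int_3^\infty(\eta-3)e^{-\eta}d\eta=16e^{-3}<1 ,
\]
so $\sigma$ never reaches 1.

Suppose $\gamma<1/4$. If $\eta_0\le2$, then $\eta$ never exceeds 2, and $\sigma\le0$. If $\eta_0>2$, the first relation in \eqref{expo} gives $e^{\sigma/3}\le\eta e^{t/4}/2$. Hence $\dot\eta\le\eta^4e^{-\eta}e^{t/4}/6\le e^{t/4}$, and $\eta/\eta_0\le3e^{t/4}$. The same relation now gives $\sigma\le3\ln3+3t/2$. \hfill$\square$

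\section{Proof of the Speed Limit}

We assume the regularity needed for the usual $H$ theorem. The proof uses an entropy that counts only occupations above a reference level. Golse \emph{et al.}~\cite{Golse} used such a truncation in the regularity theory of the Landau equation. It is useful here because removing atoms can never increase it.

\emph{The functional.} Fix a real $\alpha$ and $\beta>0$. Put $\lambda=\alpha+\beta H$, $f_*=1/(e^\lambda+1)$ and $g(f)=-f\ln f-(1-f)\ln(1-f)$, so that $S=\langle g(f)\rangle$. Define
\begin{equation}
\Phi=\begin{cases}-g(f)+\lambda f+\ln(1+e^{-\lambda}),&f>f_*,\\0,&f\le f_* .\end{cases}
\end{equation}
The expression in the first line is a relative entropy. It is nonnegative for all $f$, and it vanishes with its derivative at $f_*$. With $u=e^\lambda f/(1-f)$ and $\bar u=\max(u,1)$,
\begin{equation}
\partial_f\Phi=\ln\bar u\ge0,\qquad 0\le\partial_\lambda\Phi=\max(f-f_*,0)\le f .
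\end{equation}
The convex function $-g(f)+\lambda f$ is zero at $f=0$ and negative at $f_*$, so it is nonpositive between them. It follows that
\begin{equation}
-g(f)+\lambda f\ \le\ \Phi\ \le\ -g(f)+\lambda f+e^{-\lambda}\,\mathbf 1_{f>0}.
\label{sandwich}
\end{equation}

Hamiltonian flow preserves phase-space volume, and $\{\lambda,H\}=0$. Removal and outflow through the boundary can only lower $\langle\Phi\rangle$. Therefore
\begin{equation}
\frac{d\langle\Phi\rangle}{dt}\le\beta\,\langle f\max(\partial_tV,0)\rangle+\langle Q\ln\bar u\rangle .
\label{growth}
\end{equation}

\emph{Collisions.} At a fixed position, the measure for collisions $12\to34$ is
\[
dw=\frac{d^3p_1\,d^3p_2}{h^6}\,\frac{d\Omega}{4\pi}\,\sigma_{\rm el}\,|\mathbf v_1-\mathbf v_2| .
\]
It is invariant under $1\leftrightarrow2$, under $3\leftrightarrow4$ and under $(12)\leftrightarrow(34)$. Energy conservation gives $\lambda_1+\lambda_2=\lambda_3+\lambda_4$. With $\Pi=e^{-\lambda_3-\lambda_4}\prod_{i=1}^4(1-f_i)$, we then have
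\[
f_1f_2(1-f_3)(1-f_4)=\Pi u_1u_2,\qquad f_3f_4(1-f_1)(1-f_2)=\Pi u_3u_4 .
\]
The standard symmetrization of the collision integral gives
\begin{equation}
\int\frac{d^3p}{h^3}\,Q\ln\bar u
=\frac12\int_{\bar u_3\bar u_4>\bar u_1\bar u_2}dw\;\Pi\,(u_1u_2-u_3u_4)\ln\frac{\bar u_3\bar u_4}{\bar u_1\bar u_2}.
\end{equation}

The integrand can be positive only if $u_3u_4<u_1u_2\le\bar u_1\bar u_2<\bar u_3\bar u_4$. One of $u_3,u_4$ must then be below 1. The other must be above 1, since $\bar u_3\bar u_4>1$. By symmetry we may take $u_4<1<u_3$ and drop the factor $1/2$.

Put $z=\bar u_1\bar u_2$. The integrand is at most
\[
\Pi\,z\ln\frac{u_3}{z}\ \le\ \frac{\Pi u_3}{e}\ \le\ \frac{f_3\,e^{-\lambda_4}}{e}.
\]
We extend the integral to all collisions and use $\mathbf p_3,\mathbf p_4$ as variables. Unitarity gives
\[
\sigma_{\rm el}|\mathbf v_3-\mathbf v_4|\le\frac{16\pi\hbar^2}{m|\mathbf p_3-\mathbf p_4|}.
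\]
The average of $1/|\mathbf p_3-\mathbf p_4|$ over directions of $\mathbf p_4$ is $1/\max(p_3,p_4)\le1/p_4$. Since $V\ge0$,
\begin{equation}
\int\frac{d^3p_4}{h^3}\,\sigma_{\rm el}|\mathbf v_3-\mathbf v_4|\,e^{-\lambda_4}
\le\frac{64\pi^2\hbar^2}{h^3}\,e^{-\alpha}\int_0^\infty e^{-\beta p^2/2m}\,\frac{p\,dp}{m}
=\frac{8e^{-\alpha}}{\pi\hbar\beta}.
\end{equation}
Integrating $f_3$ and using $N\le N_0$, we obtain $\langle Q\ln\bar u\rangle\le8e^{-\alpha}N_0/(\pi e\hbar\beta)$.

\emph{Integration in time.} Integrate Eq.~\eqref{growth}. Apply the upper bound in \eqref{sandwich} at $t=0$ and the lower bound at $t_f$, using $\lambda\ge\alpha$. This gives
\begin{equation}
\Delta S\le\alpha\,\Delta N+\beta\mathcal E+e^{-\alpha}\mathcal M,\qquad
\mathcal M=M+\frac{8N_0t_f}{\pi e\hbar\beta}.
\end{equation}
Choose $\beta=\Delta N/\mathcal E$ and $e^\alpha=\mathcal M/\Delta N$. Then $\Delta S/\Delta N\le2+\ln(\mathcal M/\Delta N)$, which rearranges to Eq.~\eqref{limit}. \hfill$\square$

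\emph{Bound on the yield.} For the loaded harmonic trap, $M=U^3/[3(\hbar\omega)^3]=N_0\eta_\ell^3e^{s_0-4}/6$. As in the rate model, we neglect the effect of truncation on $s_0$; including it only rescales $A$ by a constant. With $\zeta=1/(1-Y)\ge1$, we have $\Delta S/\Delta N=s_0+\Sigma(\zeta-1)$. Equation~\eqref{limit} and the second form of $t_1$ in Eq.~\eqref{dilute} give
\[
\Sigma(\zeta-1)\le\ln(A\zeta^2)\le\ln A+2(\zeta-1).
\]
This is Eq.~\eqref{ceiling}.

\section{Limiting Yields and the Example}

We now prove Result~4, with $L=\ln(t_f/t_1)$ and no hardware limits.

\emph{Constant barrier.} Since $dS=(x+1)\,dN$ with $x$ constant, $Nq=(x+1)N-S$ is conserved and $q=q_0+\sigma$. Together with Eq.~\eqref{model}, this gives Eq.~\eqref{barrier}. When $q_0$ is of order $L$, we have $\eta\ge q_0$ and $\theta\ge\theta(s_f)$, so $R=O(s_0/L^2)\to0$. The duration formula then has a solution $q_0=L+O(1)$, and $Y\to1/(1+\xi)$.

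The frequency $\omega=T_0/[\hbar\theta(3N)^{1/3}]$ only rises, so all work done on the gas is positive. Energy balance gives $\mathcal E=E_f+\int(U+T_0)\,|dN|=O(s_0)N_0T_0$.

\emph{Converse.} Apply Eq.~\eqref{ceiling} at the moment when $s$ first reaches $\max(s_1,s_f)$. The entropy drop is then $\Sigma-O(1)$, and $N$ cannot rise afterwards. Since $\ln A\le L+O(\ln s_0)$, we obtain $\limsup Y\le1/(1+\xi)$.

\emph{Power ramps.} In the dilute regime, the duration bounds of Sec.~S3 give $\eta_0=L+O(\ln L)$. Equation~\eqref{ode} gives $\eta_f=\eta_0+\Sigma/3+O(1)$. Hence $Y=[F(\eta_0)/F(\eta_f)]^3\to(1+\xi/3)^{-3}$.

In the full model, Eq.~\eqref{cert} applies until $s_1$ is reached. It gives the same upper limit, both at fixed $\xi$ and in Eq.~\eqref{cube}.

To attain these limits, follow $q=\hat\eta(\sigma)-3$ all the way to $s_f$. This leaves $y(\sigma)$ unchanged. Along this path $R\to0$ uniformly, because $\theta$ is exponentially large for $\sigma\le\Sigma/2$ and $\eta$ is of order $\Sigma$ afterwards. Below $s_1$, the equation of state changes $dt/d\sigma$ by a bounded factor. At fixed $\xi$, a bounded shift of $\eta_0$ absorbs this factor.

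At fixed $t_f/t_1$, take any $\eta_0\in(\eta_+,\bar\eta)$. By Eq.~\eqref{ramp}, the fraction of time spent below $s_1$ tends to zero. The duration therefore tends to $t_\infty(\eta_0)<t_f$. Letting $\eta_0\to\bar\eta$ proves Eq.~\eqref{cube} for the full model.

\emph{Constant $\eta$.} In the dilute regime $Y=e^{-\Sigma/(\eta-3)}$, and the durations satisfy
\begin{equation}
\frac{t_f}{t_1}=\frac{3e^\eta}{\eta(\eta-5)}\Big[1-e^{-\frac{\Sigma(\eta-5)}{3(\eta-3)}}\Big]\ \ (\text{fixed waist}),\qquad
\frac{t_f}{t_1}\ge\frac{e^\eta(1-e^{-\Sigma})}{\eta_\ell(\eta-3)}\ \ (T\le T_0).
\label{const}
\end{equation}
The second is an equality for $T=T_0$. In both cases the largest allowed $\eta$ is $L+O(\ln L)$, so $Y\to e^{-\xi}$. In the full model $R\to0$ at such $\eta$. The stage below $s_1$ adds $O(1/L)$ to $y$ and changes the duration by a bounded factor, so the limit is the same. \hfill$\square$

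\emph{Entries of Table~\ref{tab}.} Setting $\eta_0=7$ and $\eta_f=8$ in Eq.~\eqref{ramp} gives $y=2.080$, $\Sigma=9.226$ and $t_f=222.1\,t_1$. For these values, Eq.~\eqref{const} gives $\eta=7.38$ at fixed waist and $\eta=9.17$ at $T=T_0$. Equation~\eqref{barrier} with $R=0$ gives $q_0=4.20$ and $Y=0.313$. Its energy cost is
\[
\mathcal E/(N_0T_0)=3Y+4(1-Y)+q_0\ln(1/Y)=8.6 .
\]
With $\mathcal E=9N_0T_0$, Eq.~\eqref{ceiling} gives $A=704$ and $Y<0.48$.

\end{document}
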